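\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}

\title{Canonical Ramsey: short proofs for triangles and rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang, Ge, Shu, Xu, Xu and Yang proved that every coloring of $\E^4$ contains a monochromatic or a rainbow congruent copy of any given triangle. They proved the same for rectangles, in a dimension that does not depend on the number of colors. We give short proofs of stronger forms of both theorems.
\begin{enumerate}
\item For triangles, one odd cycle of congruent copies replaces all case distinctions. The argument works in $\E^3$, which answers a question of those authors and is best possible in general.
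\item For rectangles, we need only Ramsey's theorem and division with remainder. The argument covers boxes of every dimension, and so also reproves a theorem of Shaw.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Background}
Euclidean Ramsey theory began with the work of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}. They called a finite configuration \emph{Ramsey} if, for each $r$, it has a monochromatic copy in every $r$-coloring of a space of high enough dimension. Throughout, a \emph{copy} is a congruent copy, and polygons and boxes are identified with their vertex sets.

The required dimension grows with $r$. One may hope to stop this growth by also accepting a \emph{rainbow} copy, whose points have pairwise different colors. Following Mao, Ozeki and Wang~\cite{MOW}, write
\[
\E^n\overset{r}{\rightarrow}(\mathcal{K}_1;\mathcal{K}_2)_{\mathrm{GR}}
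\]
if each $r$-coloring of $\E^n$ has a monochromatic copy of $\mathcal{K}_1$ or a rainbow copy of $\mathcal{K}_2$. A configuration $\mathcal{K}$ has the \emph{canonical Ramsey property} if this holds for $\mathcal{K}_1=\mathcal{K}_2=\mathcal{K}$ with a single $n$ and all $r$.

\subsection{Known results and a question of Fang, Ge, Shu, Xu, Xu and Yang}
Cheng and Xu~\cite{CX} established the property for squares and for several classes of triangles, with $n=3$ for right triangles. Geh\'er, Sagdeev and T\'oth~\cite{GST} obtained $n=3$ for acute triangles and proved the property for hypercubes.

The remaining triangles and rectangles were settled by Fang, Ge, Shu, Xu, Xu and Yang~\cite[Theorems 1.2 and 1.3]{FGSXXY}. They treat obtuse triangles in $\E^4$ by building monochromatic spheres, and very flat triangles require a further argument with spherical shells. They asked whether $\E^3$ suffices. Their proof for rectangles uses the simplex theorem of Frankl and R\"odl~\cite{FR90} and the product theorem of~\cite{EGMRSS}.

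Shaw~\cite{Shaw} later extended the rectangle theorem to all boxes, using the same two tools and products of simplices indexed by trees. Ge, Shu, Xu and Yu~\cite{GSXY} proved the property for all simplices. Sagdeev~\cite{Sagdeev} has announced it for all Ramsey sets, relying on a classification of those sets~\cite{OpenAI}. These general results concern high dimensions, and the recent accounts~\cite{RS,Sagdeev} still record $n=4$ for obtuse triangles.

\subsection{Our contributions}
We prove the following two statements. As in~\cite{FGSXXY}, triangles are nondegenerate.

\begin{theorem}\label{thm:triangle}
For every triangle $\T$ and every positive integer $r$,
\[
\E^3\overset{r}{\rightarrow}(\T;\T)_{\mathrm{GR}}.
\]
\end{theorem}

\begin{theorem}\label{thm:box}
Let $\R=\{0,b_1\}\times\dots\times\{0,b_s\}$, where $b_1,\dots,b_s>0$. There is $n_0=n_0(\R)$ such that, for all $n\ge n_0$ and every positive integer $r$,
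\[
\E^n\overset{r}{\rightarrow}(\R;\R)_{\mathrm{GR}}.
\]
\end{theorem}

Theorem~\ref{thm:triangle} gives the triangle theorem of~\cite{FGSXXY} by restriction to a hyperplane of $\E^4$. The case $s=2$ of Theorem~\ref{thm:box} is their rectangle theorem. The proof of Theorem~\ref{thm:triangle} quotes no earlier result and handles acute, right and obtuse triangles together. The proof of Theorem~\ref{thm:box} quotes only Ramsey's theorem.

Several ingredients have precedents. Passing colors along the common base of two congruent triangles with differently colored apexes is the idea of~\cite[Claim 1]{GST} and~\cite[Lemma 2.3]{FGSXXY}. Chains of equal chords on a sphere, closed up by continuity, appear in~\cite[Proposition 2.6]{FGSXXY}. The new step for triangles is to close the bases into a cycle of \emph{odd} length.

For boxes, Lemma~\ref{lem:canonical} is a geometric form of a special case of the Erd\H{o}s--Rado canonical theorem~\cite{ER}, and we include the standard argument. It encodes sets as weighted vectors in the manner of~\cite{FR86}. Sides are realized as diagonals of a finer box, as in~\cite{GST,Shaw}, and a canonical partition theorem is used in a similar spirit for the maximum norm in~\cite{GST}. The new step is to split the squared side lengths so that every kind of piece occurs in every side.

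\section{Triangles: Proof of Theorem~\ref{thm:triangle}}

\subsection{Notation and overview of the proof}
Let $\T$ have side lengths $a\le b\le c$, and let $h_0$ be its altitude onto the side $c$. This is the shortest altitude. The angles at both ends of a longest side are acute, so the foot of this altitude lies strictly inside the side, and $h_0<a$. We write $|AB|$ for the distance between $A$ and $B$.

We first build a bipyramid over a closed polygon of odd length, all of whose faces are copies of $\T$. In a counterexample to the theorem, a parity argument on this bipyramid shows that a monochromatic side stays monochromatic when it is turned about an endpoint through a certain fixed angle. Repeated turns then spread one color over all of $\E^3$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:cycle}
There exist $h\in(0,a)$, an odd integer $m$, and points $A,B,X_0,\dots,X_m\in\E^3$ with $|AB|=2h$ and $X_m=X_0$, such that
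\begin{enumerate}
\item[\textup{(1)}] $AX_iX_{i+1}$ and $BX_iX_{i+1}$ are copies of $\T$ for all $0\le i<m$;
\item[\textup{(2)}] for each $d\in\{a,b,c\}$ there is an $i$ with $|AX_i|=|BX_i|=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane $z=0$, with origin $O$. For $0\le h\le h_0$ put $A=(0,0,h)$ and $B=(0,0,-h)$. Since $h$ exceeds no altitude, we can lay any side of $\T$ in $\Pi$, tilt $\T$ until the opposite vertex has height $h$, and slide that vertex to $A$. Let $\alpha(h),\beta(h),\gamma(h)\in[0,\pi]$ be the angles that the sides $a,b,c$, each placed in this way, subtend at $O$. By the law of cosines,
\[
\cos\alpha(h)=\frac{(b^2-h^2)+(c^2-h^2)-a^2}{2\sqrt{(b^2-h^2)(c^2-h^2)}},
\]
and similarly for $\beta$ and $\gamma$. Hence $\varphi=\alpha+\beta+\gamma$ is continuous on $[0,h_0]$.

At $h=0$ the three angles are those of $\T$, so $\varphi(0)=\pi$. At $h=h_0$, a copy resting on a longest side is vertical, so $O$ lies inside that side and the angle is $\pi$. A copy resting on a shorter side is not vertical, so $O$ is off the line of that side and the angle is positive. Thus $\varphi(h_0)>\pi$. By the intermediate value theorem, we can fix a large odd integer $q$ and $h\in(0,h_0)$ with
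\[
\varphi(h)=\pi+\pi/q.
\]

Now take points $X_0,X_1,\dots$ in $\Pi$ whose distances from $O$ run periodically through
\[
\sqrt{a^2-h^2},\qquad \sqrt{b^2-h^2},\qquad \sqrt{c^2-h^2},
\]
and whose polar angles increase periodically by $\gamma(h),\alpha(h),\beta(h)$. Then $|AX_i|=|BX_i|$ runs through $a,b,c$, while $|X_iX_{i+1}|$ runs through $c,a,b$. This gives (1) and (2). After $m=3q$ steps the polar angle has grown by $q\varphi(h)=(q+1)\pi$, a multiple of $2\pi$, so $X_m=X_0$.
\end{proof}

The polygon may wind around $O$ many times and may repeat vertices; this does no harm. Fix $h$ as in Lemma~\ref{lem:cycle}.

\begin{lemma}\label{lem:turn}
Let $\chi$ be a coloring of $\E^3$ in which no copy of $\T$ is monochromatic or rainbow. Suppose that $|PQ|=|PR|\in\{a,b,c\}$ and $|QR|=2h$. If $\chi(P)=\chi(Q)$, then $\chi(R)=\chi(Q)$.
\end{lemma}

\begin{proof}
Suppose instead that $P$ and $Q$ are red and $R$ is blue. By Lemma~\ref{lem:cycle}(2), after an isometry and a cyclic relabeling of the $X_i$, we may assume that $X_0=P$, $A=Q$ and $B=R$.

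Let $X_i$ be red. Then $X_{i+1}$ is red or blue, because $BX_iX_{i+1}$ is not rainbow. It is not red, because $AX_iX_{i+1}$ is not monochromatic. So $X_{i+1}$ is blue. By symmetry, if $X_i$ is blue then $X_{i+1}$ is red. The colors therefore alternate, and $X_m$ is blue since $m$ is odd. But $X_m=X_0$ is red.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:triangle}}
Suppose that a coloring of $\E^3$ has no monochromatic and no rainbow copy of $\T$. Any copy of $\T$ then has two vertices $P,Q$ of the same color, say red. Put $d=|PQ|\in\{a,b,c\}$, and let $S$ be the sphere of radius $d$ about $P$.

Any two points of $S$ are joined by a chain in $S$ with steps of length $2h$. To see this, let $\theta\in(0,\pi)$ be the central angle of a chord of length $2h<2d$. Take two points of $S$ at angular distance $2t$, where $0<t\le\min\{\theta,\pi-\theta\}$. Their common angular distance to a point of the great circle bisecting them takes every value in $[t,\pi-t]$, including $\theta$. So nearby points are joined in two steps, and the claim follows by subdividing an arc.

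Applying Lemma~\ref{lem:turn} along such chains from $Q$, we see that all of $S$ is red. Thus, if a red point has one red point at distance $d$, then every point at distance $d$ from it is red. Each point of $S$ satisfies this hypothesis in turn, with $P$ as its red neighbor. By induction, every point reachable from $P$ in steps of length $d$ is red. Every point of $\E^3$ is reachable in this way, so all copies of $\T$ are monochromatic, a contradiction.\qed

\section{Rectangles and boxes: Proof of Theorem~\ref{thm:box}}
We write $[k]=\{1,\dots,k\}$, and $\boldsymbol{e}_1,\dots,\boldsymbol{e}_n$ for the standard basis of $\E^n$. One classical result is needed.

\begin{theorem}[Ramsey~\cite{Ramsey}]\label{thm:ramsey}
For all positive integers $t,q,m$ there is an $n$ such that, whenever the $t$-subsets of $[n]$ are $q$-colored, some $m$-subset of $[n]$ has all its $t$-subsets of one color.
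\end{theorem}

The first lemma finds a box on which the color records exactly the coordinates in some set $I$. We have no control over $I$.

\begin{lemma}\label{lem:canonical}
For every $k$ there is $n=n(k)$ with the following property. Given $w_1,\dots,w_k>0$ and any coloring $\chi$ of $\E^n$, there are a set $I\subseteq[k]$ and points $\boldsymbol{p}_Z\in\E^n$, one for each $Z\subseteq[k]$, such that
\begin{enumerate}
\item[\textup{(1)}] $\|\boldsymbol{p}_Z-\boldsymbol{p}_{Z'}\|^2=\sum_{j\in Z\triangle Z'}w_j$;
\item[\textup{(2)}] $\chi(\boldsymbol{p}_Z)=\chi(\boldsymbol{p}_{Z'})$ if and only if $Z\cap I=Z'\cap I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U=\{u_1<\dots<u_k\}\subseteq[n]$, put $\boldsymbol{p}(U)=\sum_j\sqrt{w_j/2}\,\boldsymbol{e}_{u_j}$ and $\chi(U)=\chi(\boldsymbol{p}(U))$. Identify each $2k$-subset of $[n]$ with $[2k]$ in increasing order, and label it by the relation $\chi(U)=\chi(V)$ on its $k$-subsets. The number of labels is bounded in terms of $k$. So for a suitable $n=n(k)$, Theorem~\ref{thm:ramsey} gives a $4k$-set whose $2k$-subsets all have the same label. Let $M$ consist of its $3k$ smallest elements.

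For $k$-sets $U,V\subseteq M$, we can pad $U\cup V$ to size $2k$ using the $k$ remaining elements. Hence whether $\chi(U)=\chi(V)$ depends only on the \emph{pattern} of $(U,V)$, meaning the positions that $U$ and $V$ occupy in $U\cup V$. In particular, changing only the $j$th element of a $k$-subset of $M$ either always changes its color or never does. Let $I$ be the set of those $j$ for which it always does.

Write $M=\{x_1<y_1<z_1<\dots<x_k<y_k<z_k\}$, and set
\[
U_Z=\{x_j:j\notin Z\}\cup\{y_j:j\in Z\},\qquad \boldsymbol{p}_Z=\boldsymbol{p}(U_Z).
\]
Then (1) is immediate. If $Z\cap I=Z'\cap I$, we can pass from $U_Z$ to $U_{Z'}$ one element at a time without changing the color. Otherwise, say $j\in I$ lies in $Z'\setminus Z$, and let $V$ be $U_{Z'}$ with $y_j$ replaced by $z_j$. The pairs $(U_Z,U_{Z'})$ and $(U_Z,V)$ have the same pattern. So $\chi(U_Z)=\chi(U_{Z'})$ would force $\chi(V)=\chi(U_Z)=\chi(U_{Z'})$, contrary to $j\in I$. This proves (2).
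\end{proof}

The second lemma will allow any coordinate to be used in any side of $\R$.

\begin{lemma}\label{lem:pieces}
There are real numbers $\delta_1,\dots,\delta_\ell>0$ and integers $m_{ig}\ge1$ such that $b_i^2=\sum_{g=1}^{\ell}m_{ig}\delta_g$ for every $i\in[s]$.
\end{lemma}

\begin{proof}
Let $\delta=\min_i b_i^2$, and write $b_i^2=q_i\delta+\rho_i$ with integers $q_i\ge1$ and $0\le\rho_i<\delta$. The points $\rho_i$ cut $[0,\delta]$ into intervals of positive lengths $\delta_1,\dots,\delta_\ell$. The sum of all these lengths is $\delta$, and each $\rho_i$ is the sum of some (possibly none) of them. This gives the required expression, with $m_{ig}\in\{q_i,q_i+1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Take $\delta_g$ and $m_{ig}$ from Lemma~\ref{lem:pieces}, and put $N=s+\sum_{i,g}m_{ig}$ and $k=\ell N$. Divide $[k]$ into $\ell$ classes of size $N$, and set $w_j=\delta_g$ for $j$ in the $g$th class. Let $n_0=n(k)$. Given a coloring of $\E^n$ with $n\ge n_0$, apply Lemma~\ref{lem:canonical} inside a subspace of dimension $n_0$.

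Suppose that $J_1,\dots,J_s\subseteq[k]$ are pairwise disjoint, and that $J_i$ has exactly $m_{ig}$ elements in the $g$th class, for all $i$ and $g$. Then $\sum_{j\in J_i}w_j=b_i^2$. By Lemma~\ref{lem:canonical}(1), the $2^s$ points $\boldsymbol{p}_Z$, where $Z$ ranges over the unions of subfamilies of $\{J_1,\dots,J_s\}$, form a copy of $\R$. It remains to choose the sets $J_i$.

If $|I|<s$, each class has more than $N-s$ elements outside $I$, so we can choose all the $J_i$ disjoint from $I$. By Lemma~\ref{lem:canonical}(2), the copy is monochromatic.

If $|I|\ge s$, first put a different element of $I$ into each $J_i$. This is allowed whatever its class, since every $m_{ig}\ge1$. Then complete the sets with unused indices. Different unions now have different intersections with $I$, so by Lemma~\ref{lem:canonical}(2) the copy is rainbow.
\end{proof}

\section{Concluding remarks}
Neither proof uses that the set of colors is finite. With $r=2$, Theorem~\ref{thm:triangle} also reproves~\cite[Theorem 8]{EGMRSS}, which was an input to the triangle theorems of both~\cite{GST} and~\cite{FGSXXY}.

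The dimension in Theorem~\ref{thm:triangle} cannot be lowered for all triangles. Alternating red and blue half-open strips of width $\sqrt3/2$ color the plane with no monochromatic unit equilateral triangle~\cite{EGMRSS}, and two colors allow no rainbow one. Whether the plane suffices for every other triangle is asked in~\cite{GST}; see~\cite{RS} for some positive cases.

Our value of $n_0(\R)$ is a hypergraph Ramsey number. It depends on the ratios of the sides, and we claim no quantitative improvement over~\cite{FGSXXY} for rectangles. It would be interesting to know whether one dimension serves all rectangles. Finally, we have not treated the additional result of~\cite{FGSXXY} on certain tetrahedra, which is now a special case of~\cite{GSXY}.

\end{document}
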